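\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\A{{\mathcal A}}
\def\U{{\mathcal U}}
\def\FF{{\mathcal F}}
\def\P{{\mathcal P}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\wB{{\widetilde B}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\z{{\bf z}}
\def\uu{{\bf u}}
\def\pr{{\operatorname{pr}}}
\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{On recovering the exchange graph from the ring structure of a cluster algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ring structure of a cluster algebra $\A$ determines its clusters and its
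exchange graph in two cases: when $\A$ is acyclic, with arbitrary coefficients, and when its
$g$-vector fan is dense and either $\A$ equals its upper cluster algebra or the extended exchange
matrix has full rank. For every skew-symmetrizable cluster algebra we prove that the exchange graph
is a connected component of a graph defined by the ring alone.
\end{abstract}

\maketitle

\section{Main definitions and results}

A cluster algebra is a commutative ring that comes with additional data: cluster variables,
clusters, seeds and an exchange graph. Gekhtman, Shapiro and Vainshtein \cite{GSV} showed that,
under suitable hypotheses, the last two items can be recovered from the clusters. In this note we
recover the clusters themselves, and with them everything else, from the ring.

We first fix the notation, referring to \cite{CAI,CAIV} for details. Let $\P$ be a semifield, $K$
a field containing the group ring $\Z\P$, and $\FF$ the field of rational functions in $N$
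variables over $K$. A {\em seed\/} of rank $n\le N$ is a triple $\Sigma=(\x,\y,\wB)$. Here the
{\em extended cluster\/} $\x=(x_1,\dots,x_N)$ generates $\FF$ over $K$, the tuple $\y$ belongs to
$\P^n$, and $\wB=(b_{ij})$ is an integer $n\times N$ matrix whose first $n$ columns form a
skew-symmetrizable matrix $B$. The variables $x_1,\dots,x_n$ form the {\em cluster\/}, and the
remaining ones are {\em stable}. As in \cite{GSV}, exponents are read from the rows $b_k$ of $\wB$.
Thus the mutation in direction $k\in[1,n]$ replaces $x_k$ by $x_k'$, where
\begin{equation}\label{exch}
x_kx'_k=\frac{y_k}{y_k\oplus 1}\prod_{b_{ki}>0}x_i^{b_{ki}}+
\frac{1}{y_k\oplus 1}\prod_{b_{ki}<0}x_i^{-b_{ki}},
\end{equation}
and transforms $\y$ and $\wB$ by the usual rules. The {\em exchange graph\/} has as vertices the
seeds obtained by iterated mutations, up to relabeling, and as edges the mutations.

Let $\A_\Z$ be the $\Z\P$-algebra generated by all cluster variables, the stable variables and the
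inverses of the stable variables. Let $\U_\Z\supset\A_\Z$ be the {\em upper cluster algebra}, the
intersection of the rings $\Z\P[\x^{\pm1}]$ over all seeds. By the {\em cluster algebra\/} $\A$ we
mean the $K$-span of $\A_\Z$. The case $N=n$ gives cluster algebras with arbitrary coefficients,
and the case $\P=\{1\}$ gives those of geometric type over any field of characteristic zero. We
assume throughout that $\wB$ has no zero rows, since such a row would make $x_k$ a unit of $\A$.

The matrix $B$ is {\em acyclic\/} if the graph with an arrow $i\to j$ for each $b_{ij}>0$ has no
oriented cycles, and {\em mutation-acyclic\/} if some sequence of mutations makes it acyclic. The
{\em $g$-vector fan\/} consists of the cones in $\R^n$ spanned by the $g$-vectors of the clusters.

Fomin and Zelevinsky \cite{CAC} conjectured that a cluster determines its seed, that adjacency of
clusters means having $n-1$ variables in common, and that the exchange graph depends only on $B$.
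The first two statements were proved in \cite{GSV} for algebras of geometric type, and all three
for nondegenerate $B$. All three are now known in general \cite{CKLP,CL1}; see \cite{DL,Pan} for
related results beyond the skew-symmetrizable case. Cao and Li showed further that the seeds
containing given variables form a connected subgraph \cite{CL2}, and that the set of cluster
variables determines the clusters \cite{CL3}, as conjectured in \cite{ASS}. All these results take
the cluster variables as given. To dispense with them we use the following notion.

A {\em chart\/} of $\A$ is a Laurent polynomial ring $L=K[z_1^{\pm1},\dots,z_N^{\pm1}]$ such that
\[
z_1,\dots,z_N\in\A\subset L.
\]
Two distinct charts are {\em adjacent\/} if they have $N-1$ algebraically independent common units
lying in $\A$. This defines a graph $\Gamma(\A)$ that depends only on the $K$-algebra $\A$. By the
Laurent phenomenon, each seed gives a {\em cluster chart\/} $L_\Sigma=K[\x^{\pm1}]$.

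\begin{problem}\label{prob}
Is every chart of a cluster algebra a cluster chart?
\end{problem}

We prove three theorems in this direction.

\begin{theorem}\label{thm:charts}
Suppose that one of the following holds:

{\rm(i)} $B$ is mutation-acyclic;

{\rm(ii)} the $g$-vector fan is dense in $\R^n$, and either $\A_\Z=\U_\Z$ or $\wB$ has rank $n$;

{\rm(iii)} $B$ comes from a triangulated marked surface, and $\wB$ has rank $n$.

\noindent Then every chart of $\A$ is a cluster chart.
\end{theorem}

\begin{theorem}\label{thm:general}
Let $\A$ be arbitrary, $L$ a chart, $\Sigma$ a seed and $I\subset[1,n]$. Suppose that the variables
$x_i$, $i\in I$, are units of $L$, and that deleting the rows and columns in $I$ from $B$ leaves a
mutation-acyclic matrix {\rm(}this is automatic if $|I|\ge n-2${\rm)}. Then $L=L_{\Sigma'}$ for a
seed $\Sigma'$ obtained from $\Sigma$ by mutations in directions outside $I$. Moreover, for every
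$\A$ the map $\Sigma\mapsto L_\Sigma$ identifies the exchange graph with a connected component of
$\Gamma(\A)$.
\end{theorem}

The adjacency theorem of \cite{GSV} corresponds to $|I|=n-1$ with $L$ known in advance to be a
cluster chart.

\begin{theorem}\label{thm:iso}
{\rm(a)} Under the hypotheses of Theorem~\ref{thm:charts}, the exchange graph of $\A$ is
$\Gamma(\A)$. Every $K$-algebra isomorphism from any cluster algebra $\A'$ onto $\A$ takes clusters
to clusters, up to multiplication of the variables by units, and induces an isomorphism of exchange
graphs. Corresponding seeds have the same matrix $B$, up to a sign on each indecomposable block.

{\rm(b)} If $N=n$ and $B$ is mutation-acyclic, the same conclusions hold for every isomorphism of
abstract rings onto $\A_\Z$ from a cluster algebra $\A'_\Z$ over any semifield.

{\rm(c)} If $K=\C$, $B$ is mutation-acyclic and $\A$ is factorial, then every open subset of
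$\Spec\A$ isomorphic to $(\C^*)^N$ is a cluster torus $\Spec L_\Sigma$.
\end{theorem}

Part (c) applies, for instance, to all acyclic cluster algebras with principal coefficients
\cite{GELS}. It fails without factoriality: the surface $xx'=1+y^2$, $y\ne0$, contains an open
torus with coordinates $x/(1+\sqrt{-1}\,y)$ and $y$. In rank two, the automorphism groups of
coefficient-free cluster algebras were computed by Blanc and Dolgachev \cite{BD}.

\begin{remark}
We do not solve Problem~\ref{prob} in general, and we know no counterexample. It is close in nature
to the open reachability conjectures in the categorification of cluster algebras. The analogous
question for upper cluster algebras has a negative answer: Zhou \cite{Zh} found a second cluster
structure on a cluster variety of the once-punctured torus. That surface is nevertheless covered
by case (iii).
\end{remark}

The proofs compare a chart with the cluster charts through monomial valuations. Describing these
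valuations by a volume form is an idea of \cite{GHK}. Comparison of Newton polytopes in different
charts is used in \cite{Cao2}, where the charts are assumed to be related by subtraction-free maps.
In the acyclic case our main tool is the compatible Poisson bracket of \cite{GSV1}, and the
quantity in Lemma~\ref{lem:unit} is a version of the $F$-invariant of \cite{Cao1}. The closest
analog of case (i) known to us is Sakamoto's theorem \cite{Sa} that, in certain monoidal
categorifications of acyclic cluster algebras, all real simple modules are cluster monomials. It
applies in particular to the Laurent families of \cite{KKOP}, and its proof also uses generic
representations. Our charts are not assumed to consist of elements of any distinguished basis.
Sections~3 and~4 rely on a theorem from the preprint \cite{CMMM}; Section~2 does not.

\section{Proof of Theorem~\ref{thm:charts}(i): geometric type of full rank}

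We begin with some facts valid for every $\A$. Fix a chart $L=K[\z^{\pm1}]$. If all variables of a
seed $\Sigma$ are units of $L$, they are scalar multiples of monomials in $\z$. Since they generate
$\FF$, their exponents form a basis of $\Z^N$, and so $L=L_\Sigma$.

Recall that $\A_\Z=\U_\Z$ whenever $B$ is mutation-acyclic \cite{BFZ,Mu}. Given a seed and
$I\subset[1,n]$, let $\A^I$ be the cluster algebra obtained by declaring $x_i$, $i\in I$, stable.

\begin{lemma}\label{lem:freeze}
If $x_i$, $i\in I$, are units of $L$ and $\A^I$ has a mutation-acyclic exchange matrix, then $L$ is
a chart of $\A^I$.
\end{lemma}

\begin{proof}
The generators of $\A^I$ lie in $L$. Also $\A_\Z\subset\U^I_\Z=\A^I_\Z$, so $z_j\in\A^I$.
\end{proof}

Let $\uu=(u_1,\dots,u_N)$ generate $\FF$ over $K$. A vector $w\in\R^N$ defines a {\em monomial
valuation\/} of $\FF$ by $\nu(\sum c_a\uu^a)=\min\{w\cdot a: c_a\ne0\}$. We call $\nu$ {\em
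generic\/} if the entries of $w$ are linearly independent over $\Q$. In this case each nonzero
$f\in\FF$ has a {\em leading exponent\/} $\ell_\nu(f)\in\Z^N$, defined by
$\nu(f)=w\cdot\ell_\nu(f)$, and
\begin{equation}\label{logder}
\frac{u_j}{f}\frac{\partial f}{\partial u_j}=\ell_\nu(f)_j+(\text{an element of positive valuation}).
\end{equation}
As $\nu$ varies, the leading exponents of a Laurent polynomial run over the vertices of its Newton
polytope. In particular,
\begin{equation}\label{const}
\text{if $h\in K[\uu^{\pm1}]$ and $\nu(h)\ge0$ for all generic $\nu$, then $h\in K$.}
\end{equation}
Put $\omega_\uu=d\log u_1\wedge\dots\wedge d\log u_N$. By~\eqref{exch}, the forms $\omega_\x$ of all
seeds agree up to sign.

\begin{lemma}\label{lem:val}
If $\omega_{\uu'}/\omega_\uu\in K^*$, then $\uu$ and $\uu'$ have the same monomial valuations and
the same generic ones. For generic $\nu$, the leading exponents of $u_1',\dots,u_N'$ with respect
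to $\uu$ are linearly independent.
\end{lemma}

\begin{proof}
Let $\nu$ be generic for $\uu$. By~\eqref{logder}, $\omega_{\uu'}/\omega_\uu$ differs from
$\det(\ell_\nu(u_i')_j)$ by an element of positive valuation, so this determinant is nonzero. Hence
distinct monomials in $\uu'$ have distinct values, and $\nu$ is a generic monomial valuation for
$\uu'$. The nongeneric case follows because, for fixed $f$, the value $\nu(f)$ is continuous in the
weights, in both coordinate systems. The roles of $\uu$ and $\uu'$ are symmetric.
\end{proof}

\begin{lemma}\label{lem:form}
If $\omega_\x/\omega_\z\notin K^*$, then $\Spec L$ has a prime divisor whose valuation $v$ is
monomial, with nonzero weight vector, in every extended cluster. This cannot happen if $B$ is
mutation-acyclic.
\end{lemma}

\begin{proof}
By~\eqref{logder}, $h=\omega_\x/\omega_\z$ has nonnegative value at all generic monomial valuations
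for $\z$. If $h$ is not constant, then $h\notin L$ by~\eqref{const}, so $\omega_\x$ has a pole along
a prime divisor $E\subset\Spec L$. Let $v$ be the order of vanishing along $E$.

Take any seed, and choose a basis $u_1,\dots,u_N$ of the group of Laurent monomials in $\x$ with
$v(u_i)=0$ for $i\ge2$. Since $\omega_\uu=\pm\omega_\x$ has a pole along $E$, we have $v(u_1)\ne0$,
and $d\log u_2\wedge\dots\wedge d\log u_N$ restricts to a nonzero form on $E$. So $u_2,\dots,u_N$
are algebraically independent on $E$. This means that $v$ vanishes on all nonzero Laurent
polynomials in them, and hence $v$ is monomial.

Note that $v\ge0$ on $\A$ and $v=0$ on the stable variables. If $v(x_k)>0$, then both monomials
in~\eqref{exch} have positive value, so $v(x_i)>0$ for some $i\le n$ with $b_{ki}>0$. Repeating
this, we find an oriented cycle in the graph of $B$. This applies to every seed.
\end{proof}

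For the rest of this section, $\P=\{1\}$, $\wB$ has rank $n$, and $B$ is mutation-acyclic. By
Lemmas~\ref{lem:val} and~\ref{lem:form}, $\z$ and all extended clusters have the same monomial
valuations. Our aim is to show that, if $n>0$, some cluster variable is a unit of $L$.

Since $\wB$ has rank $n$, there are positive integers $d_k$ and an integer skew-symmetric form
$\Lambda$ on $\Z^N$ such that
\begin{equation}\label{compat}
\Lambda(b_k,e_j)=d_k\delta_{kj},\qquad k\in[1,n],\ j\in[1,N].
\end{equation}
Define a Poisson bracket by $\{\x^a,\x^c\}=\Lambda(a,c)\x^{a+c}$. In every other seed it is given
by a formula of the same kind, with a form that satisfies~\eqref{compat} for the same $d_k$
\cite{GSV1,BZ}.

We may assume that $\Lambda$ is nondegenerate. Indeed, $\ker\Lambda$ meets the span of the $b_k$
trivially. So there are integer linear forms $\varphi_i$ that vanish on all $b_k$ and restrict to a
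basis of $(\ker\Lambda)^*$. Adjoin to both $\x$ and $\z$ new stable variables $x_{N+i}$ that occur
in no exchange relation, and put $\Lambda(e_{N+i},a)=\varphi_i(a)$ and
$\Lambda(e_{N+i},e_{N+j})=0$. The enlarged form is nondegenerate, and the same cluster variables
are units of the enlarged chart.

For generic $\nu$ and nonzero $f,h\in\FF$, formula~\eqref{logder} shows that $\{f,h\}/(fh)$ differs
by an element of positive valuation from the number
\[
[f,h]_\nu=\Lambda(\ell_\nu(f),\ell_\nu(h)).
\]
Hence this number can be computed in any seed. The bracket preserves $\U_\Z=\A_\Z$, so
$\{z_i,z_j\}/(z_iz_j)$ lies in $L$, and it is a constant by~\eqref{const}. Thus
$\{\z^a,\z^c\}=\lambda(a,c)\z^{a+c}$, where $\lambda$ is an integer form, nondegenerate by
Lemma~\ref{lem:val}. So $[f,h]_\nu$ can also be computed from $\lambda$ and the leading exponents
with respect to $\z$.

For $m\in\Z^N_{\ge0}$ define monomial valuations $\nu_m^\pm$ by
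$\nu_m^\pm(\z^a)=\pm\lambda(m,a)$. Computing with respect to $\z$, we get
\begin{equation}\label{sandwich}
\nu^+_m(u)\le[\z^m,u]_\nu\le-\nu^-_m(u),\qquad 0\ne u\in L.
\end{equation}
For a given $u$, the left inequality is an equality when the weights of $\nu$ with respect to $\z$
are close enough to those of $\nu_m^+$. The same holds for the right inequality and $\nu_m^-$.

For a seed $\Sigma$, let $C^+_\Sigma$ be the set of generic $\nu$ with $\nu(\x^{b_k})>0$ for all
$k\in[1,n]$. Define $C^-_\Sigma$ by the opposite inequalities. We write $c\wB$ for $\sum c_kb_k$.

\begin{lemma}\label{lem:pointed}
Fix a seed $\Sigma$ and let $f=\z^m$, $m\in\Z^N_{\ge0}$. There are $g\in\Z^N$ and
$\alpha\in\Q^n_{\ge0}$, additive in $m$, such that:

{\rm(a)} all exponents of $f$ with respect to $\x$ have the form $g+c\wB$ with $0\le c\le\alpha$;
the leading exponent is $g$ on $C_\Sigma^+$ and $g^\circ=g+\alpha\wB$ on $C_\Sigma^-$;

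{\rm(b)} $\nu_m^+(\x^a)=\Lambda(g,a)$ and $\nu^-_m(\x^a)=-\Lambda(g^\circ,a)$ for all $a\in\Z^N$;

{\rm(c)} $\sum_{k=1}^n d_k\alpha_kg_k\le0$.
\end{lemma}

\begin{proof}
Choose a generic $\nu$ for which the left inequality in~\eqref{sandwich} is an equality for all of
$u=x_1,\dots,x_N$, and put $g=\ell_\nu(f)$. Then $\Lambda(g,e_j)=\nu^+_m(x_j)$ for all $j$.

Every vertex $e$ of the Newton polytope of $f$ is a leading exponent, so~\eqref{sandwich} gives
$\Lambda(e-g,e_j)\ge0$. For $j>n$ equality holds, because $x_j$ is a unit of $L$ and so
$[f,x_j]_\nu$ does not depend on $\nu$. By~\eqref{compat} and nondegeneracy, $e-g=c\wB$ with
$d_kc_k=\Lambda(e-g,e_k)\ge0$. The same argument with $\nu^-_m$ produces a vertex $g^\circ$ at which
all $c_k$ are maximal. This proves (a) and (b), and additivity follows from (a).

Finally, $\nu^+_m(f)=\lambda(m,m)=0$, and $\nu_m^+$ is monomial with respect to $\x$. Hence
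$0\le\nu_m^+(\x^{g^\circ})=\Lambda(g,\alpha\wB)=-\sum d_k\alpha_kg_k$.
\end{proof}

By (a) and (b),
\begin{equation}\label{chamber}
\nu_m^+(h)=[f,h]_\nu\quad\text{if $\nu\in C^+_\Sigma$ and $h$ is a Laurent monomial in the
variables of $\Sigma$.}
\end{equation}

\begin{lemma}\label{lem:unit}
Suppose that all entries of $m$ are positive. If a cluster variable $u$ satisfies
$\nu_m^+(u)+\nu_m^-(u)=0$, then $u$ is a unit of $L$.
\end{lemma}

\begin{proof}
In a seed where $u=x_j$, we have $\nu_m^+(u)+\nu_m^-(u)=-d_j\alpha_j(m)$. Since $\alpha_j$ is
additive and nonnegative, it vanishes at $e_1,\dots,e_N$. So each form $\lambda(e_i,\cdot)$ is
constant on the Newton polytope of $u$ with respect to $\z$. As $\lambda$ is nondegenerate, this
polytope is a point.
\end{proof}

Now fix an acyclic seed $\Sigma_0$, numbered so that $b_{jk}\le0$ for $j<k\le n$. From here on,
$\x$, $\wB$, $\ell_\nu$, $g$ and $\alpha$ refer to $\Sigma_0$.

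\begin{lemma}\label{lem:rec}
For all $k\in[1,n]$ one has $\alpha_k=\max\bigl(0,\,-g_k-\sum_{j<k}\alpha_jb_{jk}\bigr)$.
\end{lemma}

\begin{proof}
Let $\Sigma_k$ be obtained from $\Sigma_0$ by mutations in directions $1,\dots,k$, and let $u_k$ be
the variable created at step $k$. In any seed write $\widehat y_j$ for the monomial whose exponent
is the $j$th row of its extended exchange matrix. Let $\eta_k$ be $\widehat y_k$ in $\Sigma_{k-1}$.
In that seed the $k$th column of the exchange matrix is nonnegative. So the exchange relation reads
\begin{equation}\label{step}
x_k=h_k(1+\eta_k^{-1}),
\end{equation}
where $h_k$ is $u_k^{-1}$ times a monomial in the stable variables. By
\cite[Proposition~3.9]{CAIV}, step $k$ inverts $\widehat y_k$ and multiplies every other
$\widehat y_j$ by a power of $1+\eta_k^{-1}$.

For $0\le k\le n$ choose a generic $\nu_k$ with $\nu_k(\x^{b_j})<0$ for $j\le k$ and
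$\nu_k(\x^{b_j})>0$ for $j>k$. Induction on the steps shows that $\nu_k\in C^+_{\Sigma_k}$, that
$\ell_{\nu_k}(\eta_j)=b_j$ for $j\le k+1$, and that $\ell_{\nu_k}(h_j)=e_j$ for $j\le k$.

Put $\ell_k=\ell_{\nu_k}(f)$ and apply~\eqref{chamber} to $\Sigma_k$. For $j>k$ we get
$\Lambda(\ell_k,e_j)=\nu_m^+(x_j)=\Lambda(g,e_j)$. For $j\le k$ we get
$\Lambda(\ell_k,e_j)=\nu_m^+(h_j)$, which does not depend on $k\ge j$. Since $\ell_n=g^\circ$, it
follows that
\[
\ell_k=g+\sum_{j\le k}\alpha_jb_j,\qquad \nu_m^+(h_k)=\nu_m^+(x_k)+d_k\alpha_k.
\]
The valuation $\nu^+_m$ is monomial in $\Sigma_{k-1}$, so~\eqref{step} gives
$d_k\alpha_k=\max(0,\nu_m^+(\eta_k))$. It remains to note that, by~\eqref{chamber},
\[
\nu_m^+(\eta_k)=\Lambda(\ell_{k-1},b_k)=-d_k\Bigl(g_k+\sum_{j<k}\alpha_jb_{jk}\Bigr).\qedhere
\]
\end{proof}

Introduce the bilinear form
\[
\la a,c\ra=\sum_{k}d_ka_kc_k+\sum_{j<k}d_kb_{jk}a_kc_j
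\]
on $\Q^n$. By~\eqref{compat},
\begin{equation}\label{euler}
\Lambda(a\wB,c\wB)=\la a,c\ra-\la c,a\ra.
\end{equation}
For each finite field $\F$, this is the Euler form $\dim_\F\Hom-\dim_\F\Ext^1$ of a hereditary
$\F$-algebra $H$, the species of $B$ with symmetrizer $(d_k)$. A module $V$ is {\em exceptional\/}
if it is indecomposable and $\Ext^1(V,V)=0$.

We use the following theorem of Rupel \cite[Theorem~1.1 and Corollary~1.2]{Ru}, which builds on
Hubery's work on tilting modules, see \cite{Hu}. The non-initial cluster variables correspond
bijectively to the exceptional modules. The variable attached to a module $V$ of dimension vector
$\xi$ is
\begin{equation}\label{CC}
u_V=\sum_{0\le c\le\xi}\chi_{\xi,c}(1)\,\x^{\gamma+c\wB},\qquad
d_k\gamma_k=-\la e_k,\xi\ra\ \text{ for }k\le n.
\end{equation}
Here $\chi_{\xi,c}$ is a polynomial independent of $\F$, and $\chi_{\xi,c}(|\F|)$ is the number of
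submodules of $V$ of dimension vector $c$. The summands of a tilting module give a cluster. Note
that $\Lambda(a\wB,\gamma)=-\la a,\xi\ra$ for all $a$.

\begin{lemma}\label{lem:generic}
Let $\alpha\in\Z^n_{>0}$ and $\la\alpha,\alpha\ra>0$. Then, for a suitable $\F$, there is an
exceptional module whose dimension vector $\xi$ satisfies $\la c,\alpha\ra\ge0$ and
$\la\alpha,\xi-c\ra\ge0$ whenever $\chi_{\xi,c}(1)\ne0$.
\end{lemma}

\begin{proof}
Take $\F=\F_{p^r}$ with $r$ coprime to all $d_k$. Then $H\otimes\overline\F$ is the path algebra of
an acyclic quiver that does not depend on $r$. The $H$-modules of dimension vector $\alpha$ are the
$\F$-points of an $\F_p$-form of a representation space of this quiver. So for large $r$ there is
such a module $M$ for which $\overline M=M\otimes\overline\F$ is a general representation. We also
take $r$ so large that no nonzero $\chi_{\xi,c}$ with $\xi\le\alpha$ vanishes at $|\F|$.

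By \cite{Kac}, $\overline M=\bigoplus N_i$, where each $N_i$ has only scalar endomorphisms and
$\Ext^1(N_i,N_j)=0$ for $i\ne j$. Suppose that no $N_i$ is exceptional. Then the Euler form is
nonpositive on each $N_i$. By \cite[Lemma~4.1]{HR}, a nonzero map $N_i\to N_j$ with $i\ne j$ is
injective or surjective. It would therefore give a surjection from $\Ext^1(N_j,N_i)=0$ onto
$\Ext^1(N_i,N_i)$ or $\Ext^1(N_j,N_j)$, which is impossible. Hence $\Hom(N_i,N_j)=0$ for $i\ne j$
and $\la\alpha,\alpha\ra\le0$, a contradiction.

So some $N_i$ is exceptional. Let $V$ be an indecomposable summand of $M$ such that $N_i$ is a
summand of $V\otimes\overline\F$. All summands of $V\otimes\overline\F$ are Galois conjugates of
$N_i$, and so are exceptional summands of $\overline M$. Therefore $\Ext^1(V,M)=\Ext^1(M,V)=0$, and
$V$ is exceptional. If $\chi_{\xi,c}(1)\ne0$, then $V$ has a submodule $W$ of dimension vector $c$.
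Since $H$ is hereditary, $\Ext^1(W,M)=\Ext^1(M,V/W)=0$, which gives both inequalities.
\end{proof}

We can now find a cluster variable that is a unit of $L$. Suppose that none of $x_1,\dots,x_n$ is
one. By Lemma~\ref{lem:unit}, all $\alpha_k$ are positive whenever all entries of $m$ are. For such
$m$, Lemma~\ref{lem:rec} shows that $\alpha$ is an integer vector and
\[
d_kg_k=-\la e_k,\alpha\ra,\quad k\in[1,n],\qquad\text{that is,}\qquad
\Lambda(g,c\wB)=\la c,\alpha\ra\ \text{ for all }c.
\]
The linear map $m\mapsto g$ has rank $N$ by Lemma~\ref{lem:val}, so $m\mapsto\alpha$ has rank $n$.
Hence we can choose a positive $m$ with $\la\alpha,\alpha\ra\ne0$. By Lemma~\ref{lem:pointed}(c),
$\la\alpha,\alpha\ra>0$.

Let $V$ be the module given by Lemma~\ref{lem:generic}. By Lemma~\ref{lem:pointed}(b)
and~\eqref{euler}, with $c$ running over the terms of~\eqref{CC},
\begin{align*}
\nu_m^+(u_V)&=\min_c\Lambda(g,\gamma+c\wB)
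=\Lambda(g,\gamma)+\min_c\la c,\alpha\ra\ge\Lambda(g,\gamma),\\
-\nu_m^-(u_V)&=\max_c\Lambda(g+\alpha\wB,\gamma+c\wB)
=\Lambda(g,\gamma)-\min_c\la\alpha,\xi-c\ra\le\Lambda(g,\gamma).
\end{align*}
Together with~\eqref{sandwich} this gives $\nu_m^+(u_V)+\nu_m^-(u_V)=0$. So $u_V$ is a unit of $L$
by Lemma~\ref{lem:unit}.

For the induction we need one more fact. For skew-symmetric $B$ it is contained in \cite{BMR}.

\begin{lemma}\label{lem:link}
Every cluster variable belongs to a seed whose exchange matrix becomes acyclic when the row and the
column of this variable are deleted.
\end{lemma}

\begin{proof}
It suffices to consider $u_V$. The modules $X$ with $\Hom(X,V)=\Ext^1(X,V)=0$ form an exact
subcategory, closed under extensions, that is equivalent to the module category of a
finite-dimensional hereditary algebra with $n-1$ simple modules $S_i$ \cite{GL,Hu}. If $V$ is not
injective, then $V$ and the indecomposable injectives of this subcategory are the summands of a
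tilting module, the dual Bongartz completion of $V$. If $V$ is injective, we use the indecomposable
injective $H$-modules instead. In both cases we obtain a tilting module $\bigoplus T_j$ with
$T_r=V$ such that, for $i\ne r$, the Euler form on $(S_i,T_j)$ is zero for $j\ne i$ and positive
for $j=i$.

Consider the corresponding seed, with exchange matrix $(b'_{ij})$ and monomials $\widehat y_i$. Fix
$\nu\in C^+_{\Sigma_0}$. The $\widehat y_i$ commute with the stable variables, so
$\ell_\nu(\widehat y_i)=c_i\wB$ for some $c_i\in\Q^n$. Let $\xi_j$ be the dimension vector of
$T_j$. By~\eqref{compat} and~\eqref{CC},
\[
-\la c_i,\xi_j\ra=[\widehat y_i,u_{T_j}]_\nu=d_i\delta_{ij}.
\]
The $\xi_j$ form a basis, so for $i\ne r$ the vector $c_i$ is a negative multiple of the dimension
vector of $S_i$. By~\eqref{euler},
$d_ib'_{li}=[\widehat y_i,\widehat y_l]_\nu=\la c_i,c_l\ra-\la c_l,c_i\ra$. For $i,l\ne r$ this is
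a positive multiple of $\dim\Ext^1(S_l,S_i)-\dim\Ext^1(S_i,S_l)$. The Ext-quiver of a
finite-dimensional hereditary algebra has no oriented cycles, and the lemma follows.
\end{proof}

We conclude by induction on $n$. For $n=0$ all variables are units of $L$. For $n>0$, take a
cluster variable that is a unit of $L$, and declare it stable in the seed provided by
Lemma~\ref{lem:link}. The resulting algebra is acyclic of rank $n-1$, and its extended exchange
matrix has full rank. By Lemma~\ref{lem:freeze}, $L$ is one of its charts. So $L$ is a cluster
chart of this algebra, and hence of $\A$.

\section{Proof of Theorem~\ref{thm:charts}(i): arbitrary coefficients}

A suitable Poisson bracket need not exist now, so we lift the chart to an algebra with principal
coefficients. For the moment $B$ is arbitrary.

Let $\A^\pr$ be the cluster algebra over $\Q$, with trivial semifield, defined by the matrix
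$(\wB\mid{\rm Id}_n)$. Denote its additional stable variables by $Y_1,\dots,Y_n$. Let $\pi$ be the
substitution $Y_k\mapsto y_k$. By \cite[Theorem~3.7]{CAIV}, $\pi$ takes each cluster variable of
$\A^\pr$ to the corresponding variable of $\A$, multiplied by an element of $\P$. Note that $\pi$
kills no nonzero polynomial in $\Z_{\ge0}[Y]$. We use two results on theta functions.

(T1) \cite[Theorem~0.3]{GHKK}. There are a set $\Theta\subset\Z^N$ and elements
\[
\theta_q=\x^q\,\Phi_q(Y_1\x^{b_1},\dots,Y_n\x^{b_n})\in\U^\pr_\Z,\qquad q\in\Theta,
\]
where $\Phi_q$ is a polynomial with nonnegative integer coefficients and constant term~$1$. They are
linearly independent over $\Z[Y^{\pm1}]$. Each product $\theta_q\theta_{q'}$ is a finite
combination of them with coefficients in $\Z_{\ge0}[Y]$. They include all products of a cluster
monomial and a Laurent monomial in $x_{n+1},\dots,x_N$, and for such a product $(q_1,\dots,q_n)$ is
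the $g$-vector. Every $q\in\Z^N$ with $(q_1,\dots,q_n)$ in the $g$-vector fan arises in this way.

(T2) \cite[Theorem~1.1(1)]{CMMM}. A monomial valuation in $(\x,Y)$ with integer weights takes on
any finite $\Q$-linear combination of the elements $Y^c\theta_q$ the minimum of its values on those
elements that occur.

By homogeneity and continuity, (T2) holds for real weights too. Put $\vartheta_q=\pi(\theta_q)$.
These elements lie in $\U_\Z$, and every element of $\A$ is a $K$-linear combination of them.

\begin{lemma}\label{lem:theta}
For generic $\nu$, the leading exponents of the $\vartheta_q$ are pairwise distinct. In particular,
the $\vartheta_q$ are linearly independent over $K$. If $\omega_\x/\omega_\z\in K^*$, and if
$\vartheta_q$ lies in $L$ and occurs in the expansion of $\z^m$, $m\in\Z_{\ge0}^N$, then
$\z^m\in K^*\vartheta_q$.
\end{lemma}

\begin{proof}
Extend $\nu$ by $\nu(Y_k)=0$. Suppose that $\theta_q$ and $\theta_{q'}$, $q\ne q'$, have leading
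terms $a(Y)\x^e$ and $a'(Y)\x^e$. Then $a'\theta_q-a\theta_{q'}$ violates (T2). So the leading
exponents in $\x$ are distinct, and by positivity $\pi$ preserves them.

It follows that $\nu(\vartheta_q)\ge\nu(\z^m)$ for every generic $\nu$ if $\vartheta_q$ occurs in
$\z^m$. Now apply Lemma~\ref{lem:val} and~\eqref{const} to $\vartheta_q/\z^m\in L$.
\end{proof}

Suppose that $\omega_\x/\omega_\z\in K^*$ and $\A_\Z=\U_\Z$. Both conditions hold in case (i). Then
all $\vartheta_q$ lie in $L$, so
\begin{equation}\label{istheta}
\z^m\in K^*\vartheta_{q(m)},\qquad m\in\Z^N_{\ge0},
\end{equation}
for an injective map $m\mapsto q(m)$. Put $\widetilde z_i=\theta_{q(e_i)}$. The expansion of
$\widetilde\z^m$ in theta functions has coefficients in $\Z_{\ge0}[Y]$, so none of its terms is
killed by $\pi$. Hence
\begin{equation}\label{lift}
\widetilde\z^m=a_m(Y)\,\theta_{q(m)}.
\end{equation}
Setting $Y=0$, we see that $a_m(0)=1$ and that $q(m)$ is additive in $m$.

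Now let $B$ be mutation-acyclic. We claim that $a_m=1$. By Gauss's lemma it suffices to show that
no prime $\rho\in\Z[Y]$ divides any $\theta_q$. Such a $\rho$ cannot be $\pm Y_k$, because
$\theta_q|_{Y=0}\ne0$. Since $\wB$ has no zero rows, each exchange binomial of $\A^\pr$ consists of
two different monomials in the first $N$ variables, with coefficients invertible in $\Z[Y^{\pm1}]$.
So these $N$ variables remain algebraically independent modulo $\rho$ after every mutation, and
divisibility by $\rho$ does not depend on the seed. Therefore
$\theta_q/\rho\in\U_\Z^\pr=\A_\Z^\pr$. Then $\theta_q/\rho$ is a combination of theta functions
over $\Z[Y^{\pm1}]$, contradicting their linear independence. This proves the claim.

Let $u$ be a cluster variable of $\A^\pr$ or one of $x_{n+1}^{\pm1},\dots,x_N^{\pm1}$. Choose $m$
so that $\pi(u)\z^m$ is a polynomial in $\z$. By~\eqref{istheta}, this polynomial is a combination
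of the $\vartheta_{q(m')}$. As before, $\pi$ kills no term in the expansion of $u\widetilde\z^m$.
So $u\widetilde\z^m$ is a combination of the elements $\theta_{q(m')}=\widetilde\z^{m'}$ over
$\Z[Y]$.

Thus $\Q[\widetilde\z^{\pm1},Y^{\pm1}]$ is a chart of $\A^\pr$. By Section~2, it is a cluster
chart. So all variables of some seed of $\A^\pr$ are scalar multiples of Laurent monomials in
$\widetilde\z$ and $Y$. Applying $\pi$, we see that all variables of the corresponding seed $\Sigma$
of $\A$ are units of $L$. Hence $L=L_\Sigma$.

\section{Proof of Theorem~\ref{thm:charts}(ii) and (iii)}

By \cite{Yu}, the $g$-vector fan of a marked surface is dense in $\R^n$ unless the surface is closed
and has exactly one puncture. In this {\em exceptional case\/} the fan is dense in the half-space
$q_1+\dots+q_n\ge0$. Moreover, in the exceptional case $n\ge3$, and each exchange binomial is
homogeneous of degree two in the cluster variables \cite{FST}. So $\A$ has a grading in which all
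cluster variables have degree $1$ and the stable variables have degree $0$.

We first check that $\omega_\x/\omega_\z\in K^*$. Otherwise, let $v$ be the valuation from
Lemma~\ref{lem:form}, and let $w\ne0$ be its weight vector. The last $N-n$ entries of $w$ vanish.
By (T1), a cluster variable has the form $p\,\vartheta_q$ with $p\in\P$ and contains the monomial
$\x^q$. Therefore $w\cdot q\ge v(\vartheta_q)\ge0$. So $w$ is nonnegative on the whole $g$-vector
fan, which is impossible if the fan is dense.

In the exceptional case we conclude that $v$ is a positive multiple of the degree on homogeneous
elements. Then all cluster variables vanish on the divisor of $v$. Since $L$ is a localization of
$\A$, the function field of this divisor is generated by the stable variables. Its transcendence
degree is then at most $N-n<N-1$, a contradiction.

Suppose that the fan is dense and $\A_\Z=\U_\Z$. By~\eqref{istheta} and~\eqref{lift}, the vectors
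$q(m)$ span an $N$-dimensional cone and depend additively on $m$. Hence there is an $m$ such that
the first $n$ entries of $q(m)$ lie in the interior of the $g$-vector cone of some seed $\Sigma$.
Then every cluster variable of $\Sigma$ divides $\z^m$ in $\A$, and so is a unit of $L$. Thus
$L=L_\Sigma$.

Suppose instead that $\wB$ has rank $n$. Choose a generic $\nu$ with $\nu(\x^{b_k})>0$ for all $k$,
so that $\ell_\nu(\vartheta_q)=q$. By Lemma~\ref{lem:theta}, $\vartheta_q$ occurs in $\z^m$ for
$q=\ell_\nu(\z^m)$. By Lemma~\ref{lem:val}, these vectors $q$ span an $N$-dimensional cone. In the
exceptional case this cone lies in the half-space $q_1+\dots+q_n\ge0$, because $\A$ is nonnegatively
graded. So we can again choose $m$ with $(q_1,\dots,q_n)$ in the interior of the $g$-vector cone of
a seed $\Sigma$. Then $\vartheta_q$ lies in $\A\subset L$, and Lemma~\ref{lem:theta} gives
$\z^m\in K^*\vartheta_q$. As above, $L=L_\Sigma$.

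\section{Proof of Theorem~\ref{thm:general}}

By Lemma~\ref{lem:freeze}, $L$ is a chart of $\A^I$. The first statement is therefore
Theorem~\ref{thm:charts}(i) for $\A^I$.

A monomial $\x^a$ with $a_k<0$ for some $k\le n$ is not a Laurent polynomial in the $k$th adjacent
seed, because the right-hand side of~\eqref{exch} is not a monomial. Hence
\begin{equation}\label{monoid}
L_\Sigma^*\cap\A=\{c\,\x^a:\ c\in K^*,\ a_1,\dots,a_n\ge0\}.
\end{equation}
So the units of $\A$ are the scalar multiples of Laurent monomials in the stable variables. Up to
these units, the cluster variables of $\Sigma$ are the irreducible elements of the
monoid~\eqref{monoid}.

If $L_\Sigma=L_{\Sigma'}$, the two clusters therefore coincide up to units. A cluster variable with
denominator vector $-e_k$ equals $x_k$ \cite{CL2}, so the clusters coincide. By \cite{CL1}, so do
the seeds, up to relabeling. Thus $\Sigma\mapsto L_\Sigma$ is injective on the vertices of the
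exchange graph. It clearly takes edges to edges.

Conversely, let a chart $L$ be adjacent to $L_\Sigma$. If a monomial from~\eqref{monoid} is a unit
of $L$, then so is each variable that occurs in it. Hence at least $n-1$ cluster variables of
$\Sigma$ are units of $L$. By the first statement, $L$ is the chart of a seed adjacent to $\Sigma$.

\section{Proof of Theorem~\ref{thm:iso}}

(a) The first claim follows from Theorems~\ref{thm:charts} and~\ref{thm:general}. An isomorphism
$\A'\to\A$ identifies $\Gamma(\A')$ with $\Gamma(\A)$, which is connected. By
Theorem~\ref{thm:general}, the exchange graph of $\A'$ is a component of $\Gamma(\A')$, and hence
all of it. By~\eqref{monoid}, corresponding clusters agree up to units.

The products $x_kx_k'$ in corresponding seeds then agree up to units as well. Viewed as a polynomial
in the cluster, $x_kx_k'$ determines the $k$th row of $B$ up to sign. Since $b_{jk}$ and $b_{kj}$
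have opposite signs in both matrices, this sign is constant on each indecomposable block.

(b) We regard the stable variables of $\A_\Z'$, if any, as elements of its semifield $\P'$. A sum of
two group elements is never a unit of an integral group ring. So the argument
for~\eqref{monoid} shows that the units of $\A_\Z$ are $\pm\P$ and those of $\A'_\Z$ are $\pm\P'$.
A ring isomorphism therefore identifies $\Z\P'$ with $\Z\P$, and we may extend scalars to $K$. The
exchange matrix of $\A'$ has no zero rows, because all units of $\A$ are scalars. Now (a) applies.
The scalars that relate corresponding cluster variables, and their inverses, lie in $\Z\P$ by the
Laurent phenomenon.

(c) The algebra $\A$ is finitely generated \cite{BFZ}. The complement of an affine open subset of
the normal variety $\Spec\A$ is a divisor, and it is principal by factoriality. So the given torus
is $\Spec L$ with $L=\A[1/f]$ for some $f\in\A$. The group $L^*/\C^*$ is freely generated by the
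stable variables and the distinct prime factors of $f$. These are coordinates on the torus, and they
lie in $\A$. Thus $L$ is a chart, and Theorem~\ref{thm:charts}(i) applies.

\end{document}
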